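\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Complete subgraphs in a multipartite graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A problem of Bollob\'as, Erd\H os, and Szemer\'edi from 1975 asks how large the minimum degree of a $K_{t+1}$-free $r$-partite graph with parts of size $n$ can be. Lo, Treglown, and Zhao found the exact answer for $r\equiv-1\pmod t$, and came within an additive constant of it for a wide range of other $r$. Their proof uses the Andr\'asfai--Erd\H os--S\'os theorem, with a separate argument for $r=2t-1$. We give a short, self-contained proof of both results. It rests on one inequality, which compares the common neighbourhood of a clique with a largest independent set.
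\end{abstract}

\maketitle

\section{Introduction}
By Tur\'an's theorem~\cite{Tu}, a $K_{t+1}$-free graph on $N$ vertices has a vertex of degree at most $(1-1/t)N$. Bollob\'as, Erd\H os, and Szemer\'edi~\cite{BES} raised the corresponding question for balanced multipartite graphs.

\begin{problem}\label{prob}
For $n\ge1$ and $r>t\ge2$, determine $f(n,r,t+1)$, the maximum of $\delta(G)$ over all $K_{t+1}$-free $r$-partite graphs $G$ with $n$ vertices in each part.
\end{problem}

The Tur\'an bound $f(n,r,t+1)\le(r-r/t)n$ is attained when $t$ divides $r$. The case $t=2$ was solved by Bollob\'as, Erd\H os, and Straus~\cite{BEStr}, and the case $r=t+1$ by Haxell and Szab\'o~\cite{HS} and Szab\'o and Tardos~\cite{ST}. Lo, Treglown, and Zhao~\cite{LTZ} then proved the following two theorems.

\begin{theorem}[\cite{LTZ}]\label{thm:exact}
If $n\ge1$, $m\ge2$, $t\ge3$ are integers and $r=mt-1$, then $f(n,r,t+1)=(r-m)n$.
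\end{theorem}

\begin{theorem}[\cite{LTZ}]\label{thm:approx}
Let $n\ge1$, $m\ge2$, $t\ge3$ and $2\le a\le\min\{m,t-1\}$ be integers, and put $r=mt-a$. If
\begin{itemize}
\item[(i)] $r\ge a(3t-1)$, or
\item[(ii)] $\gamma:=\frac{r}{t(3t-1)(m-1)}-\frac{a}{t(m-1)}+\frac{a-1}{mt-2}\ge\frac1n$,
\end{itemize}
then
\[
(r-1)n-(m-1)\left\lceil\frac{(r-1)n}{mt-2}\right\rceil\le f(n,r,t+1)\le(r-1)n-\left\lceil\frac{(m-1)(r-1)n}{mt-2}\right\rceil .
\]
\end{theorem}

The upper bounds in~\cite{LTZ} are obtained by using the theorem of Andr\'asfai, Erd\H os, and S\'os~\cite{AES} to reduce to $t$-colourable graphs. That theorem does not reach $r=2t-1$, which is handled by a separate two-stage argument. Recently Kasugai~\cite{K1,K2} determined $f(n,7,4)$ and closed the additive gap in Theorem~\ref{thm:approx}; the latter result builds on both~\cite{AES} and~\cite{LTZ}.

In this note we prove Theorems~\ref{thm:exact} and~\ref{thm:approx} without assuming any earlier result. The tool is Lemma~\ref{lem:key}, a union bound that takes a largest independent set into account. It gives the upper bound in Theorem~\ref{thm:exact} in one paragraph, for all $m$ at once and with no colouring. For Theorem~\ref{thm:approx} we keep the plan of~\cite{LTZ}, which is to colour the graph and then count. However, the colouring now follows in a few lines from the same lemma, and the count needs no case distinction.

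\subsection{Notation}
Let $G$ be a graph, and write $|G|$ for its number of vertices. We say that $x$ \emph{misses} $y$ if $xy$ is not an edge. In particular, each vertex misses itself, and it misses at most $|G|-\delta(G)$ vertices in all. For $S\subseteq V(G)$, we denote by $N(S)$ the set of \emph{common} neighbours of $S$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

\subsection{Organization of paper}
Section~\ref{sec:key} contains the key lemma and the upper bound for $r=mt-1$. In Section~\ref{sec:col} we use the lemma to colour dense graphs. Section~\ref{sec:lower} recalls the lower bound construction, and Section~\ref{sec:upper} gives the upper bound for other $r$. The two theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:remarks} records two by-products.

\section{Largest independent sets and the case $r=mt-1$}\label{sec:key}

The graph in the following lemma need not be multipartite. Comparing neighbourhoods with a largest independent set is familiar from a classical proof of Mantel's theorem. A union bound over a $(t-1)$-clique, improved by an overlap, also appears in complementary form in~\cite[Claim~2.2]{LTZ}. Our point is that a largest independent set supplies both the overlap and the upper bound.

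\begin{lemma}\label{lem:key}
Let $t\ge2$, and let $G$ be a $K_{t+1}$-free graph in which every vertex misses at most $D$ vertices, where $D>0$. Suppose that $b:=|G|-(t-1)D>0$, and let $A$ be a largest independent set. Then $b\le|A|\le D$, and every clique $Q$ with a common neighbour in $A$ satisfies
\begin{itemize}
\item[(a)] $|A\setminus N(Q)|\le D-b$;
\item[(b)] $|A\cap N(Q)|\ge b$, provided that $|Q|\le t-2$.
\end{itemize}
\end{lemma}

\begin{proof}
A vertex of $A$ misses all of $A$, so $|A|\le D$. Any $t-1$ or fewer vertices have at least $b>0$ common neighbours, so every clique extends to a $t$-clique. The common neighbourhood of a $(t-1)$-clique is independent, so $|A|\ge b$.

Let $x\in A\cap N(Q)$, and let $S$ be a clique containing $Q\cup\{x\}$. Each vertex of $A\setminus N(Q)$ is missed by at least two vertices of $S$, namely $x$ and a vertex of $Q$. Hence
\[
|N(S)|\ge|G|-|S|D+|A\setminus N(Q)|.
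\]
Taking $|S|=t$ gives $0\ge b-D+|A\setminus N(Q)|$, which is (a). If $|Q|\le t-2$, we may instead take $|S|=t-1$. This gives $|A|\ge b+|A\setminus N(Q)|$, which is (b).
\end{proof}

Suppose now that $G$ is multipartite with parts of size $n$, and that every vertex misses at most $D$ vertices. If an independent set $I$ meets a part $V$, then a vertex of $I\cap V$ misses all of $I\cup V$, and so
\begin{equation}\label{eq:part}
|I\setminus V|\le D-n.
\end{equation}

\begin{proposition}\label{prop:exact}
If $m\ge2$, $t\ge3$ and $r=mt-1$, then $f(n,r,t+1)\le(r-m)n$.
\end{proposition}

\begin{proof}
Suppose that $G$ is a $K_{t+1}$-free $r$-partite graph with parts of size $n$ and $D:=rn-\delta(G)<mn$. In Lemma~\ref{lem:key} we have $b=rn-(t-1)D>(m-1)n$, and so $(m-1)n<|A|<mn$. Thus $A$ is not a union of parts: some part $V$ meets $A$ and contains a vertex $y\notin A$. By maximality of $A$, the vertex $y$ has a neighbour in $A$. As $t\ge3$, Lemma~\ref{lem:key}(b) with $Q=\{y\}$ shows that it has at least $b$ of them. None lies in $V$, so \eqref{eq:part} gives
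\[
(m-1)n<b\le|A\setminus V|\le D-n<(m-1)n,
\]
a contradiction.
\end{proof}

\section{A connection to the chromatic number}\label{sec:col}

With $D=|G|-\delta(G)$, the next lemma is the Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}. Other proofs have been given by Brandt~\cite{Br}, Reiher~\cite{Re}, and Liu, Ren, and Wang~\cite{LRW}, and induction by splitting off an independent set was used for edge-maximal graphs by Nikiforov~\cite{Ni}. After Lemma~\ref{lem:key}(a), all we need is that two majorities intersect.

\begin{lemma}\label{lem:col}
Let $t\ge1$ and $D>0$, and let $G$ be a $K_{t+1}$-free graph in which every vertex misses at most $D$ vertices. If $|G|>(t-\frac13)D$, then $\chi(G)\le t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. For $t\ge2$, take $A$ and $b$ as in Lemma~\ref{lem:key}. Here $b>2D/3$, so $D-b<b/2\le|A|/2$. By (a), a clique with one common neighbour in $A$ therefore has more than $|A|/2$ of them.

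It follows, by induction on $|Q|$, that every clique $Q$ of $G-A$ has a common neighbour in $A$. For $|Q|=1$ this is the maximality of $A$. A larger $Q$ is the union of two smaller cliques, whose common neighbourhoods each contain more than half of $A$ and hence intersect in $A$.

Thus $G-A$ is $K_t$-free. Since $|A|\le D$, it has more than $(t-1-\frac13)D$ vertices, so it is $(t-1)$-colourable. Use one more colour for $A$.
\end{proof}

\section{The lower bound construction}\label{sec:lower}

Both lower bounds come from the graph of~\cite[Proposition~4.1]{LTZ}, which we include for completeness.

\begin{proposition}\label{prop:lower}
Let $m\ge2$, $t\ge3$ and $m(t-1)\le r<mt$, and put $\ell:=\lceil(r-1)n/(mt-2)\rceil$. Then $f(n,r,t+1)\ge(r-1)n-(m-1)\ell$.
\end{proposition}

\begin{proof}
Note that $\ell\le n$. From $r$ parts of size $n$, choose $t-1$ disjoint groups of $m$ parts. For $1\le j<t$, give colour $j$ to $\ell$ vertices in each part of the $j$th group. Give colour $t$ to all other vertices. Join two vertices when they differ in both part and colour. The resulting graph is $K_{t+1}$-free. A vertex of colour $j<t$ has degree $(r-1)n-(m-1)\ell$, and a vertex of colour $t$ has degree at least
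\[
m(t-1)\ell-\ell=(mt-2)\ell-(m-1)\ell\ge(r-1)n-(m-1)\ell.\qedhere
\]
\end{proof}

\section{An upper bound on $f(n,r,t+1)$}\label{sec:upper}

The count below is a shortened form of the one in~\cite[Proposition~5.1]{LTZ}. Working with the largest colour class removes the case distinctions made there.

\begin{proposition}\label{prop:upper}
Let $m\ge2$, $t\ge3$ and $(m-1)t<r<mt$, and put $\Delta^*:=\frac{(m-1)(r-1)n}{mt-2}$. If $rn\ge(t-\frac13)(n+\Delta^*)$, then $f(n,r,t+1)\le(r-1)n-\Delta^*$.
\end{proposition}

\begin{proof}
Suppose that $G$ is a $K_{t+1}$-free $r$-partite graph with parts of size $n$ and $D:=rn-\delta(G)<n+\Delta^*$. By Lemma~\ref{lem:col}, $G$ has a proper colouring with classes $W_1,\dots,W_t$, where $W_1$ is largest. As $\Delta^*\le(m-1)n$, we have
\[
(m-1)n<rn/t\le|W_1|\le D<mn.
\]
So $W_1$ meets at least $m$ parts, and one of them, $V$, satisfies $0<|W_1\cap V|\le|W_1|/m<n$. Then $V$ meets a second class, say $W_2$. By~\eqref{eq:part}, both $|W_1\setminus V|$ and $|W_2\setminus V|$ are less than $\Delta^*$. Moreover, every class has size at most $|W_1|\le\frac m{m-1}|W_1\setminus V|<\frac m{m-1}\Delta^*$. Counting the vertices outside $V$ gives
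\[
(r-1)n<2\Delta^*+(t-2)\frac m{m-1}\Delta^*=\frac{mt-2}{m-1}\Delta^*=(r-1)n,
\]
a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Combine Proposition~\ref{prop:exact} with Proposition~\ref{prop:lower}, in which $\ell=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Since $2\le a\le m$, Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, note that $(m-1)t<r<mt$, and that
\[
\frac r{t-1/3}=m-\frac at+\frac r{t(3t-1)}\qquad\text{and}\qquad\frac{n+\Delta^*}n=m-\frac{(m-1)(a-1)}{mt-2}.
\]
The first quantity minus the second is $(m-1)\gamma$, and each of (i) and (ii) implies $\gamma\ge0$. Hence Proposition~\ref{prop:upper} applies, and the bound follows because $f(n,r,t+1)$ is an integer.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:approx} shows that (i) and (ii) can be replaced by the single weaker condition $\gamma\ge0$, which does not involve $n$. For $t=3$, the restrictions on $n$ at $r=10$ and $r=13$ had already been removed by Kasugai~\cite{K2}.

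The argument of Section~\ref{sec:key} also improves the Tur\'an bound in Problem~\ref{prob} for every $r$ not divisible by $t$. The one extra step is a double count that goes back to Fajtlowicz~\cite{Fa}.

\begin{proposition}\label{prop:general}
If $r>t\ge3$ and $t$ does not divide $r$, then $f(n,r,t+1)\le\left(r-\frac{r+1}t\right)n$.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample and put $D:=rn-\delta(G)$, so that $tD<(r+1)n$. In Lemma~\ref{lem:key} we then have $b>D-n\ge0$. As in the proof of Proposition~\ref{prop:exact}, a part that meets $A$ without lying inside it would give $b\le D-n$. Hence $|A|=kn$ for some integer $k$.

Fix a $t$-clique $K$. Every vertex of $G$ misses a vertex of $K$. For each $x\in K$, the vertices that miss no vertex of $K$ other than $x$ form an independent set, so at most $t|A|$ vertices miss exactly one vertex of $K$. Therefore $tD\ge2rn-t|A|$, and
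\[
(r-1)n<2rn-tD\le t|A|\le tD<(r+1)n.
\]
This forces $tk=r$, a contradiction.
\end{proof}

Proposition~\ref{prop:general} is tight for $r\equiv-1\pmod t$ by Theorem~\ref{thm:exact}. For $r=4$ and $t=3$ it recovers Jin's sharp bound $f(n,4,4)\le\lfloor7n/3\rfloor$ from~\cite{Jin}.

\end{document}
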